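# Trap-Free Vector Gain-Based Annealing of Frustrated XY Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a gain-based solver finds XY ground states more often when each spin is carried by two complex fields instead of one. We prove that, on two standard frustrated benchmarks, a fixed number of fields raises the success probability to one, however large the graph. Two complex fields remove every false minimum of all sufficiently large 4-regular Möbius ladders, and no smaller spin dimension does. Five complex fields do the same for the triangular antiferromagnet at every size. The latter result extends to disordered and non-planar triangle networks, with a dimension fixed by the neighborhoods of single sites. Below a size-independent coupling strength, the gain-feedback dynamics converges to an exact XY ground state from almost every initial condition. The spins become coplanar by themselves, so no four-body penalty is needed.

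## I. Introduction

Analog optimizers replace a sequence of digital operations by the relaxation of a physical system. Networks of lasers and condensates can in this way search for the minimum of the XY Hamiltonian

$$H_{\rm XY}=-\sum_{i,j}J_{ij}\cos(\theta_i-\theta_j),$$

where $\mathbf J$ is a real symmetric $N\times N$ matrix with zero diagonal. In a gain-based solver, each spin is the phase of an oscillator, and feedback on the gains equalizes the amplitudes [1]. Such a network may stop at a local minimum.

Cummins and Berloff addressed this with the complex vector gain-based annealer, CoVeGA [2]. It uses two complex fields per spin and an all-to-all quartic penalty that returns the spins to a plane. In their simulations, with up to 204 spins, it outperformed scalar solvers on Möbius ladders, triangular lattices and random Kuratowskian graphs. Related higher-dimensional machines have been studied numerically and experimentally [3–6]. These studies leave open whether a fixed spin dimension can eliminate the traps of a frustrated lattice as $N$ grows.

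The rigorous results concern unit spins in $\mathbb R^n$, a setting known in optimization as the Burer–Monteiro factorization.

- Unfrustrated networks have no false minima for $n\ge3$ [7], and there is a sharp analogue for synchronizing orthonormal frames [8].
- For arbitrary couplings $n>N/2$ suffices, and for generic couplings $n(n+1)/2>N$ suffices [9].
- Condition-number criteria allow small $n$, but assume a collinear ground state [10].
- At fixed $n$, Grothendieck-type bounds allow an error of order $1/n$ times the energy range [11].
- Wu showed that twice the rank-width of $\mathbf J$ suffices, subject to a non-flatness condition [12]. This gives $n=8$ for the ladder, but the rank-width of the triangular lattice grows with its size.

Here we find the exact threshold $n=4$ for large ladders. We also obtain what is, to our knowledge, the first size-independent threshold for the triangular antiferromagnet, $n=10$. Section II defines the annealer and connects its dynamics to the energy landscape. Section III describes the graphs, and Section IV gives the results. The longer proofs are in the appendices.

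## II. Vector Gain-Based Annealer

Each site carries a vector $\Psi_i\in\mathbb R^n$, which for even $n$ represents $n/2$ complex fields. The network obeys

$$\dot\Psi_i=(\gamma_i-|\Psi_i|^2)\Psi_i+\alpha\sum_jJ_{ij}\Psi_j,\qquad \dot\gamma_i=\varepsilon(1-|\Psi_i|^2),\tag{1}$$

with $\alpha,\varepsilon>0$. The case $n=2$ is the scalar solver. The case $n=4$ is CoVeGA with its penalty switched off.

For unit vectors $s_i\in\mathbb R^n$, put $x_{ij}=s_i\cdot s_j$ and define

$$H(s)=-\sum_{i,j}J_{ij}x_{ij},\qquad \nu_i=\sum_jJ_{ij}x_{ij},\qquad S=\operatorname{diag}(\nu)-\mathbf J.\tag{2}$$

The steady states of Eq. (1) are $\Psi=s$, $\gamma_i=1-\alpha\nu_i$, where $Ss=0$. Let $P_i$ project onto $s_i^\perp$. Along a tangent field $v_i\perp s_i$, half the second variation of $H$ is

$$Q(v)=\sum_{i,j}S_{ij}\,v_i\cdot v_j.\tag{3}$$

We call $s$ *stable* if $Ss=0$ and $Q\ge0$ on tangent fields. Every local minimum is stable. A *trap* is a stable configuration that is not a global minimum.

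The feedback makes Eq. (1) a non-gradient system, so its convergence needs a proof. Write $\hat\alpha=\alpha\max_i\sum_j|J_{ij}|$.

**Proposition 1.**

(a) For all $\alpha,\varepsilon>0$, a steady state whose configuration is not stable is linearly unstable.

(b) Fix $\varepsilon>0$ and a compact set $\mathcal B\subset(0,\infty)\times\mathbb R$. There is $\alpha_0>0$, independent of $N$, $n$ and $\mathbf J$, with the following property. If $\hat\alpha\le\alpha_0$ and every pair $(|\Psi_i(0)|,\gamma_i(0))$ lies in $\mathcal B$, the solution converges to a steady state. For Lebesgue-almost every such initial condition, the limiting configuration is stable.

The proof is in Appendix A. The set $\mathcal B$ may contain small amplitudes and negative gains, so the network may start below threshold.

We use two tools to exclude traps. The first is the standard rank argument [13]. For any other configuration $s'$,

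$$H(s')-H(s)=\sum_{i,j}S_{ij}\,s_i'\cdot s_j',\tag{4}$$

so $S\succeq0$ certifies a global minimum. If a stable configuration is orthogonal to a unit vector $e$, the test fields $v_i=f_ie$ give $S\succeq0$. **Every trap therefore spans $\mathbb R^n$.**

The second tool compares $s$ with an XY state.

**Lemma 1.** Let $s$ be any configuration and let $z_i=e^{\mathrm i\theta_i}$ be any XY state. Choose real vectors $t_i\perp s_i$ and put $\phi_i=z_i(s_i+\mathrm it_i)\in\mathbb C^n$. There are $2n$ tangent fields, of total squared norm $\sum_i(n-1+|t_i|^2)$, for which

$$\sum_vQ(v)=-(n-2)\,[H(s)-H_{\rm XY}(\theta)]+R,\qquad R=\sum_{i<j}J_{ij}x_{ij}|\phi_i-\phi_j|^2.\tag{5}$$

*Proof.* Extend the dot product bilinearly to $\mathbb C^n$. For each basis vector $e_a$, set $V_i^a=z_ie_a-s_i^a\phi_i$. Since $s_i\cdot\phi_i=z_i$, the real and imaginary parts of $V^a$ are tangent. Expanding gives

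$$\sum_a\overline{V_i^a}\cdot V_j^a=(n-2)\bar z_iz_j+x_{ij}\,\bar\phi_i\cdot\phi_j.$$

The diagonal terms give the stated norm. Now multiply by $S_{ij}$ and sum. Equation (4) evaluates the first term. The matrix $(S_{ij}x_{ij})$ has zero row sums, so the second term sums to $R$. ∎

Averaging the Hessian over test fields is the method of Refs. [7, 8], and $V^a$ is modeled on the tangent direction of McRae and Boumal [8]. In their problem each site carries a whole frame. Here a site carries one spin, and the second frame vector $t_i$ must be reconstructed from its neighbors.

## III. Graphs for XY Minimization

**4-Regular Möbius Ladder**

Place $N\ge5$ spins on a ring, with $J_{j,j\pm1}=4c$ and $J_{j,j\pm2}=-1$, where $0<|c|<1$. The benchmark of Ref. [2] is $c=-1/4$. Up to a constant, $H$ equals

$$E=\sum_j|m_j|^2,\qquad m_j=s_{j-1}-2c\,s_j+s_{j+1}.\tag{6}$$

By the Luttinger–Tisza argument [14], the minimum in every dimension $n\ge2$ is attained by the spiral $\theta_j=2\pi kj/N$, where $k\in[0,N/2]$ minimizes $|\cos(2\pi k/N)-c|$.

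We call $N$ *nondegenerate* if this $k$ is unique. The lowest eigenspace of the quadratic form (6) then has dimension at most two, so every minimizer is coplanar. For $c=-1/4$, every $N>12$ is nondegenerate (Appendix D).

At these sizes the true ground state differs from the $120^\circ$ pattern described in Ref. [2]. Its energy per site tends to $-9/4$, whereas that pattern has energy $-2$ per site.

**Triangular Lattice**

We take $J_{ij}=-1$ on a periodic triangular lattice with side lengths divisible by three. We also allow convex open patches whose boundary bonds have half strength. In both cases $H$ is a constant plus $\frac12\sum_{\{i,j,k\}}|s_i+s_j+s_k|^2$, summed over elementary triangles. The $120^\circ$ pattern is thus an exact ground state.

**Triangle Networks**

The lattice belongs to a larger class. Take a family of triples $T=\{i,j,k\}$ with weights $w_T>0$, whose union is a connected graph on all the sites. Choose hidden phases $\theta_i$, write $\theta_{ij}=\theta_i-\theta_j$, and assume $|\sin\theta_{ij}|\ge\sigma>0$ for distinct sites of a triple. Define

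$$m_T=\sin\theta_{jk}\,s_i+\sin\theta_{ki}\,s_j+\sin\theta_{ij}\,s_k,\qquad J_{ij}=-\sum_{T=\{i,j,k\}}w_T\sin\theta_{jk}\sin\theta_{ki}.$$

Every $m_T$ vanishes in the hidden state, so

$$E:=H(s)-H_{\rm XY}(\theta)=\sum_Tw_T|m_T|^2.\tag{7}$$

The couplings may have both signs, and the graph need not be planar or regular. The annealer is given only $\mathbf J$.

The *link* of site $i$ is the graph on its neighbors with an edge $jk$ of weight $w_T$ for each triple $T=\{i,j,k\}$. Let $\lambda\in(0,1/2]$ be a lower bound on the second eigenvalue of the normalized Laplacian of every link. Equivalently, for each $i$ and all vectors $y_j$,

$$\lambda\sum_{T=\{i,j,k\}}w_T\big(|y_j-\bar y|^2+|y_k-\bar y|^2\big)\le\sum_{T=\{i,j,k\}}w_T|y_j-y_k|^2,\tag{8}$$

where $\bar y$ is the mean weighted by degree in the link.

The network is *three-colored* if the phases of every triple are $0,\pm2\pi/3$. The triangular lattice is of this type, with $w_T=2/3$. Its links are hexagons or paths with at most three edges, so $\lambda=1/2$ at every size.

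## IV. Results

**Theorem 1 (ladder).** Fix $0<|c|<1$. There is $N_0(c)$ such that:

(a) for $n\ge5$ there are no traps, for any $N\ge5$;

(b) for $n=4$ there are no traps when $N\ge N_0$;

(c) for $n=2,3$ there is a non-global local minimum for every nondegenerate $N\ge N_0$.

**Theorem 2 (triangle networks).** Put

$$\kappa=\frac6{\lambda\sigma^4}\ \text{ in general},\qquad \kappa=\frac9{2\lambda}-\frac32\ \text{ for three-colored networks}.$$

If $n>\kappa+2$, every configuration with $E>0$, stationary or not, has a nonzero tangent field $v$ with

$$\frac{Q(v)}{\|v\|^2}\le-\frac{n-2-\kappa}{n-1+\sigma^{-2}}\,\frac EN.\tag{9}$$

Every stable configuration is therefore a global minimum, and it is coplanar. In particular, the triangular lattice has no traps for $n\ge10$.

Combining these theorems with Proposition 1 gives the guarantee for the annealer.

**Corollary.** Let $\hat\alpha\le\alpha_0$. Draw the initial fields and gains from any probability density on the region specified in Proposition 1. With probability one, Eq. (1) converges to an exact XY ground state in each of the following cases.

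| Graph | Sizes | Complex fields per spin |
|---|---|---|
| Möbius ladder, $c=-1/4$ | all sufficiently large $N$ | 2 |
| Möbius ladder, $c=-1/4$ | all $N>12$ | 3 |
| Triangular lattices of Section III | all | 5 |
| Triangle networks | all | $\lfloor\kappa/2\rfloor+2$ |

The limiting vectors lie in one real plane, and their polar angles in that plane are the XY phases. At arbitrary $\alpha$ and $\varepsilon$, every excited steady state in these cases is linearly unstable.

Theorem 1(a) follows from the rank argument. Each coordinate of a stationary configuration solves the fourth-order recurrence $Sf=0$, so the spins span at most four dimensions.

That argument fails at $n=4$, the dimension of CoVeGA. Appendix B treats this case by showing that stability in $\mathbb R^4$ bounds the spin current around the ring, which in turn limits the number of nonpositive eigenvalues of $S$. Appendix C proves part (c).

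**Proof of Theorem 2**

*Step 1: reconstruct the frame.* For distinct sites $i,j$ in a common triple, define

$$y_{ij}=\frac{s_j-\cos\theta_{ji}\,s_i}{\sin\theta_{ji}}.$$

In the hidden state this is $s_i$ rotated by a quarter turn, whichever neighbor $j$ is used. In any configuration,

$$y_{ij}-y_{ik}=\frac{m_T}{\sin\theta_{ji}\sin\theta_{ki}},\qquad z_i(s_i+\mathrm iy_{ij})=z_j(s_j+\mathrm iy_{ji}).\tag{10}$$

The first identity follows from the sine subtraction formula. In the second, both sides equal the unique $\xi\in\mathbb C^n$ with $\operatorname{Re}(\bar z_i\xi)=s_i$ and $\operatorname{Re}(\bar z_j\xi)=s_j$.

Let $t_i$ be the degree-weighted mean of the vectors $P_iy_{ij}$ over the link of $i$. Then $t_i\perp s_i$ and $|t_i|\le1/\sigma$.

*Step 2: bound the reconstruction error.* Writing $j,k$ for the other two sites of $T$, we claim that

$$\sum_Tw_T\sum_{i\in T}\big(|y_{ij}-t_i|^2+|y_{ik}-t_i|^2\big)\le\frac1\lambda\sum_Tw_T\sum_{i\in T}|y_{ij}-y_{ik}|^2.\tag{11}$$

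Split each vector attached to site $i$ into parts perpendicular and parallel to $s_i$. For the perpendicular parts, apply Eq. (8) at each site and sum. This summation over links is in the spirit of Garland's method [15].

The parallel parts are treated one triple at a time. The numbers $s_i\cdot y_{ij}=(x_{ij}-\cos\theta_{ji})/\sin\theta_{ji}$ are antisymmetric in $i,j$. Call their three values around a triple $p_1,p_2,p_3$. The triple contributes $2w_T\sum_\ell p_\ell^2$ to the left side. To the right side it contributes $w_T/\lambda$ times

$$(p_1+p_2)^2+(p_2+p_3)^2+(p_3+p_1)^2=\sum_\ell p_\ell^2+\Big(\sum_\ell p_\ell\Big)^2.$$

Since $1/\lambda\ge2$, Eq. (11) follows.

*Step 3: general phases.* By Eq. (10),

$$|\phi_i-\phi_j|^2\le2|y_{ij}-t_i|^2+2|y_{ji}-t_j|^2.\tag{12}$$

Also $|J_{ij}x_{ij}|\le\sum_{T\ni i,j}w_T$. Hence $R$ is at most twice the left side of Eq. (11). Since $|y_{ij}-y_{ik}|\le|m_T|/\sigma^2$, we obtain $R\le6E/(\lambda\sigma^4)$.

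*Step 4: three-colored networks.* Label a triple $1,2,3$ so that $z_{i+1}=e^{2\pi\mathrm i/3}z_i$, with indices modulo three. Put

$$w'=\tfrac34w_T,\qquad m=s_1+s_2+s_3,\qquad d_i=\frac{s_{i+1}-s_{i-1}}{\sqrt3}-t_i.$$

The triple contributes $w'|m|^2$ to $E$ and $w'R_T$ to $R$, where $R_T=\sum_{i<j}(-x_{ij})|\phi_i-\phi_j|^2$. Since $y_{i,i\pm1}-t_i=d_i\pm m/\sqrt3$, Eq. (11) becomes

$$\sum_Tw'\sum_{i\in T}|d_i|^2\le\Big(\frac2\lambda-1\Big)E.\tag{13}$$

Each coefficient $-x_{ij}$ is at most $1$, and their sum is $(3-|m|^2)/2\le3/2$. Relabel cyclically so that $|\phi_1-\phi_2|$ is the smallest of the three distances. Then

$$R_T\le|\phi_3-\phi_1|^2+|\phi_3-\phi_2|^2-\tfrac12|\phi_1-\phi_2|^2=\tfrac12|2\phi_3-\phi_1-\phi_2|^2.$$

Direct substitution gives $\phi_i=\frac23\sum_{j=1}^3z_js_j+z_i(m/3-\mathrm id_i)$. Using Cauchy–Schwarz on each square below,

$$\begin{aligned}|2\phi_3-\phi_1-\phi_2|^2&=\Big|m-\tfrac{\sqrt3}2(d_1-d_2)\Big|^2+\Big|2d_3+\tfrac12(d_1+d_2)\Big|^2\\&\le\tfrac32|m|^2+\tfrac94|d_1-d_2|^2+\tfrac92|d_3|^2+\tfrac94|d_1+d_2|^2\\&=\tfrac32|m|^2+\tfrac92\sum_i|d_i|^2.\end{aligned}$$

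With Eq. (13), this yields

$$R\le\frac34E+\frac94\Big(\frac2\lambda-1\Big)E=\Big(\frac9{2\lambda}-\frac32\Big)E.$$

*Step 5: conclusion.* In both cases $R\le\kappa E$. Lemma 1 gives $\sum_vQ(v)\le-(n-2-\kappa)E$, for fields of total squared norm at most $N(n-1+\sigma^{-2})$. One of them satisfies Eq. (9), so a stable configuration has $E=0$.

When $E=0$, Eqs. (10)–(12) and connectedness show that all $\phi_i$ equal one vector $\phi$. Thus $s_i=\cos\theta_i\operatorname{Re}\phi+\sin\theta_i\operatorname{Im}\phi$, which is coplanar. For the triangular lattice, $\kappa=15/2$. ∎

The bound tolerates disorder. If the weights of lattice triangles sharing a site differ by at most a factor $\rho$, we may take $\lambda=1/(2\rho)$. Then $n>9\rho+1/2$ suffices, however much the weights vary across the whole sample.

## V. Conclusions

On the Möbius ladder and the triangular antiferromagnet, a fixed number of fields per spin turns gain-based annealing into an exact method. Two complex fields give precisely the dimension required by large ladders. Only the pairwise couplings of the original graph are used.

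The guarantees have limits. Global convergence is proved at weak coupling and without a time bound, and the constants $\alpha_0$ and $N_0$ are not computed. The smallest dimension that works for all our triangular lattices lies between 4 and 10 (Appendix C), so whether two complex fields suffice there remains open. We do not cover the random Kuratowskian graphs of Ref. [2] or its open patches with full-strength boundary bonds. For those graphs, the higher-dimensional minimum is not known to be coplanar.

## Appendix A: Convergence of the Gain Feedback

*Linear instability.* Linearizing Eq. (1) at a steady state gives

$$\dot v_i=-\alpha(Sv)_i-2(s_i\cdot v_i)s_i+\delta\gamma_i\,s_i,\qquad \delta\dot\gamma_i=-2\varepsilon\,s_i\cdot v_i.$$

A number $\omega>0$ is an eigenvalue exactly when the quadratic form

$$\omega\|v\|^2+\alpha Q(v)+(2+2\varepsilon/\omega)\sum_i(s_i\cdot v_i)^2$$

on $\mathbb R^{nN}$ is degenerate. This form is positive definite for large $\omega$. If $Q(v)<0$ for a tangent field, it takes a negative value for small $\omega$. It is therefore degenerate at some $\omega>0$, which proves Proposition 1(a).

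*Amplitudes.* Write $\Psi_i=e^{u_i}s_i$. Then

$$\dot u_i=\gamma_i-e^{2u_i}+b_i,\qquad\dot\gamma_i=\varepsilon(1-e^{2u_i}),\qquad\dot s_i=\alpha P_i\sum_jJ_{ij}e^{u_j-u_i}s_j,\tag{A1}$$

where $b_i=\alpha\sum_jJ_{ij}x_{ij}e^{u_j-u_i}$. Without the forcing $b_i$, the proper function $(\gamma-1)^2/(2\varepsilon)+e^{2u}/2-u$ has derivative $-(e^{2u}-1)^2$. By LaSalle's principle, $(u,\gamma)=(0,1)$ is globally asymptotically stable for this planar system.

Fix $\delta\in(0,1)$ and a closed disk about $(0,1)$, of radius at least $\delta$, that contains the allowed initial values. There is a time $\tau$ after which all unforced solutions from this disk stay within $\delta/2$ of its center. By Gronwall's inequality, sufficiently small forcing changes them by less than $\delta/2$ on $[0,2\tau]$.

Restarting at multiples of $\tau$ shows that forced solutions stay in a fixed compact set, and lie within $\delta$ of $(0,1)$ for all $t\ge\tau$. While every site is in a fixed neighborhood of that compact set, $|b_i|$ is at most a constant times $\hat\alpha$. By continuity in time, these conclusions hold for the whole network once $\hat\alpha$ is small in terms of $\varepsilon$, $\mathcal B$ and $\delta$ alone.

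*Lyapunov function.* Put

$$g_i=\alpha P_i\sum_jJ_{ij}s_j,\qquad\zeta_i=\begin{pmatrix}u_i\\\gamma_i-1+\alpha\nu_i\end{pmatrix},\qquad\Gamma=\begin{pmatrix}-2&1\\-2\varepsilon&0\end{pmatrix}.$$

The matrix $(\alpha|J_{ij}|)$ has operator norm at most $\hat\alpha$, so $\|\alpha\dot\nu\|\le2\hat\alpha\|\dot s\|$. Whenever $\max_i|u_i|\le\delta$ and $\hat\alpha\le1$, Eq. (A1) gives

$$\|\dot s-g\|\le C\hat\alpha\|\zeta\|,\qquad\|\dot\zeta-\Gamma\zeta\|\le C(\delta+\hat\alpha)\|\zeta\|+C\hat\alpha\|g\|.$$

The norms are Euclidean over all sites, and $C$ depends only on $\varepsilon$.

The eigenvalues of $\Gamma$ have negative real parts, so there is $\Pi\succ0$ with $\Gamma^{\mathsf T}\Pi+\Pi\Gamma=-\mathbb 1$. Define

$$\mathcal V=\alpha H(s)+\sum_i\zeta_i^{\mathsf T}\Pi\zeta_i.$$

Since $\alpha\dot H=-2\sum_ig_i\cdot\dot s_i$, choosing first $\delta$ and then $\alpha_0$ small gives

$$\dot{\mathcal V}\le-\|g\|^2-\tfrac12\|\zeta\|^2.\tag{A2}$$

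In the coordinates $(s,\zeta)$, $\mathcal V$ is analytic. Both its gradient and the speed of the trajectory are $O(\|g\|+\|\zeta\|)$. Near the compact limit set, the Łojasiewicz inequality [16] gives $|\mathcal V-\mathcal V_\infty|^\beta\le C'\|\nabla\mathcal V\|$ for some $\beta\in(0,1)$. Unless the trajectory is stationary, its speed is therefore eventually bounded by a constant times $-\frac d{dt}(\mathcal V-\mathcal V_\infty)^{1-\beta}$. It has finite length and converges to a steady state.

*Almost every initial condition.* By the center-stable manifold theorem [17], each linearly unstable steady state has a neighborhood in which the points that remain forever lie in a submanifold of positive codimension. Countably many such neighborhoods cover these steady states. The preimages of the submanifolds under the integer-time flow maps form a null set. Outside that set the limit is stable, by part (a). ∎

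## Appendix B: Two Complex Fields on the Möbius Ladder

Suppose Theorem 1(b) fails, and take traps in $\mathbb R^4$ with $N\to\infty$. Each spans $\mathbb R^4$, so its coordinates give four independent null vectors of $S$. By Eq. (4), $S$ also has a negative eigenvalue. Thus **$S$ has at least five nonpositive eigenvalues**, and we show that this is impossible. Constants below depend only on $c$.

Write $c=\cos q$ with $q\in(0,\pi)$ and $q\ne\pi/2$. Let $(Mf)_j=f_{j-1}-2cf_j+f_{j+1}$, so that $m=Ms$ and

$$S=M^2-\operatorname{diag}(D),\qquad D_j=s_j\cdot(Mm)_j.$$

With $a\wedge b=ab^{\mathsf T}-ba^{\mathsf T}$, define the spin current

$$\Omega=s_j\wedge m_{j+1}+m_j\wedge s_{j+1}=-4c\,s_j\wedge s_{j+1}+s_j\wedge s_{j+2}+s_{j-1}\wedge s_{j+1}.\tag{B1}$$

Its increment from $j-1$ to $j$ is $s_j\wedge(Mm)_j$, which vanishes because $Ss=0$. Hence $\Omega$ is independent of $j$.

*Step 1: stability bounds the current.* Let $\mathsf I$ be any orthogonal skew-symmetric $4\times4$ matrix. It is part of a quaternionic triple, so another such matrix $\mathsf K$ anticommutes with it. For $h=\pm2\pi/N$, the field $v_j=e^{jh\mathsf I}\mathsf Ks_j$ is periodic. It is tangent because $\mathsf K$ and $\mathsf{IK}$ are skew-symmetric. Moreover,

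$$v_j\cdot v_{j+r}=\cos(rh)\,x_{j,j+r}-\sin(rh)\,s_j^{\mathsf T}\mathsf Is_{j+r}.$$

Using Eq. (B1) and the Frobenius inner product,

$$Q(v)=4h^2\sum_j(c\,x_{j,j+1}-x_{j,j+2})-hN\langle\mathsf I,\Omega\rangle+O(N|h|^3).$$

This is nonnegative for both signs of $h$, so

$$N|\langle\mathsf I,\Omega\rangle|\le\frac{8\pi}N\sum_j(c\,x_{j,j+1}-x_{j,j+2})+O(1/N).\tag{B2}$$

The matrices $\mathsf I$ span the skew-symmetric matrices. Therefore $\|\Omega\|=O(1/N)$.

*Step 2: there are no localized defects.* We claim that $\mu=\max_j|m_j|\to0$. Otherwise, shift indices and pass to a pointwise limit on $\mathbb Z$ with $m_0\ne0$. The limit satisfies $Ss=0$ and $\Omega=0$. It also satisfies $Q\ge0$ on finitely supported tangent fields, as one sees by projecting such a field onto the tangent spaces of the approximating configurations.

The solutions of $Sf=0$ on $\mathbb Z$ are parametrized by $(f_{-1},f_0,f_1,f_2)$. On this space the skew form

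$$W(f,g)=-4c(f_0g_1-f_1g_0)+(f_0g_2-f_2g_0)+(f_{-1}g_1-f_1g_{-1})$$

is nondegenerate. Since $W(s^a,s^b)=\Omega_{ab}=0$, the coordinates of $s$ span at most two dimensions. The rank argument then gives $S\succeq0$ on finitely supported sequences.

Let $\chi$ be real and finitely supported, and write $\|\nabla\chi\|^2=\sum_j(\chi_{j+1}-\chi_j)^2$. Testing $S$ on $\chi_je^{\mathrm iqj}$ gives $\sum_j\chi_j^2D_j\le4\|\nabla\chi\|^2$. Summation by parts and the boundedness of $m$ give

$$\begin{aligned}\sum_j\chi_j^2D_j&=\sum_j\chi_j^2|m_j|^2+\sum_{j,\pm}(\chi_{j\pm1}^2-\chi_j^2)\,m_j\cdot s_{j\pm1}\\&\ge\tfrac12\sum_j\chi_j^2|m_j|^2-C\|\nabla\chi\|^2.\end{aligned}$$

Taking $\chi_j=\max(0,1-|j|/L)$ yields $|m_0|^2\le C/L$ for every $L$. This contradicts $m_0\ne0$.

*Step 3: $D_j=O(N^{-2})$ uniformly.* Put $\eta_j=x_{j,j+1}-c$. Because the spins have unit length,

$$m_j\cdot s_j=\eta_{j-1}+\eta_j,\qquad m_j\cdot s_{j+1}=2c\eta_{j-1}+\tfrac12|m_j|^2,\qquad m_j\cdot s_{j-1}=2c\eta_j+\tfrac12|m_j|^2.\tag{B3}$$

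In particular $\eta_j=O(\mu)$. Substituting into Eq. (B1) gives

$$s_j^{\mathsf T}\Omega s_{j+1}=2\eta_j+(1-2c^2)(\eta_{j-1}+\eta_{j+1})+O(\mu^2).\tag{B4}$$

The linear part is strictly diagonally dominant, since $|1-2c^2|<1$. Thus $\max_j|\eta_j|\le C(\|\Omega\|+\mu^2)$.

The angle between $s_j$ and $s_{j+1}$ tends uniformly to $q$. Equation (B3) therefore bounds the component of $m_j$ in their plane by $C(\|\Omega\|+\mu^2)$. For a unit vector $e$ normal to that plane,

$$\Omega e=(m_{j+1}\cdot e)s_j-(m_j\cdot e)s_{j+1},$$

so $|m_j\cdot e|\le C\|\Omega\|$. Hence $\mu\le C(\|\Omega\|+\mu^2)$, and Steps 1 and 2 give $\mu=O(1/N)$.

The increment of the left side of Eq. (B4) is $s_j^{\mathsf T}\Omega m_j=O(N^{-2})$. Diagonal dominance, applied to the increments, gives $\eta_j-\eta_{j-1}=O(N^{-2})$. Finally, Eq. (B3) gives

$$D_j=2c(\eta_{j-2}-\eta_{j-1}-\eta_j+\eta_{j+1})+O(\mu^2)=O(N^{-2}).$$

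*Step 4: the low eigenvectors have a continuum limit.* Define the envelope $F_j\in\mathbb C$ of a real sequence $f$ by $f_k=\operatorname{Re}(F_je^{\mathrm iqk})$ for $k=j,j+1$. Then

$$F_j-F_{j-1}=-\frac{\mathrm i\,e^{-\mathrm iqj}}{\sin q}(Mf)_j.$$

Let $f\ne0$ be periodic, with $Sf=\omega f$, $\omega\le0$ and $N^{-1}\sum_jf_j^2\le1$. Since $M^2\succeq0$, Step 3 gives $\omega=O(N^{-2})$ and $\sum_j(Mf)_j^2=O(1/N)$. Let $G_j$ be the envelope of $N\,Mf$. Both $F$ and $G$ have bounded mean square, and

$$\begin{aligned}F_j-F_{j-1}&=\frac{-\mathrm i}{2N\sin q}\big(G_j+\bar G_je^{-2\mathrm iqj}\big),\\G_j-G_{j-1}&=\frac{-\mathrm i}{2N\sin q}\,N^2(D_j+\omega)\big(F_j+\bar F_je^{-2\mathrm iqj}\big).\end{aligned}$$

By the discrete Gronwall inequality, $F$ and $G$ are uniformly bounded and uniformly Lipschitz as functions of $x=j/N\in[0,1]$.

Pass to a subsequence on which they converge uniformly, $N^2\omega$ converges, and $e^{-\mathrm iqN}\to e^{\mathrm i\vartheta}$. Arrange also that $N^2D_j$ and $N^2D_je^{-2\mathrm iqj}$ converge weak-* in $L^\infty$, to $d_0$ and $d_2$. Since $e^{-2\mathrm iqj}$ tends weakly to zero, the limits satisfy $G=2\mathrm i\sin q\,F'$ and

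$$-F''-\Lambda F=\omega_*F,\qquad(F,F')(1)=e^{\mathrm i\vartheta}(F,F')(0),\tag{B5}$$

where $\omega_*\le0$ and $\Lambda F=(d_0F+d_2\bar F)/(4\sin^2q)$. Under the identification $\mathbb C=\mathbb R^2$, $\Lambda(x)$ is a bounded symmetric matrix that does not depend on $f$.

For two such sequences, $N^{-1}\sum_jf_j\tilde f_j\to\frac12\int_0^1\operatorname{Re}(\bar F\tilde F)\,dx$. Five orthogonal eigenvectors of mean square one therefore have nonzero orthogonal limits. So the self-adjoint problem (B5) has at least five nonpositive eigenvalues, counted with real multiplicity.

*Step 5: the limit has at most four.* Apply Step 4 to the coordinates of $s$. Let $U(x)$ be the real $4\times2$ matrix whose rows are their limiting envelopes. Then

$$s_j=U(j/N)(\cos qj,-\sin qj)^{\mathsf T}+o(1).$$

Three consecutive values of $j$ give pairwise non-parallel directions with fixed mutual angles. Since $|s_j|=1$, it follows that $U^{\mathsf T}U=\mathbb 1$.

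Equation (B5) reads $U''=-U\Lambda$. Differentiating $U^{\mathsf T}U=\mathbb 1$ twice gives $\Lambda=U'^{\mathsf T}U'$. The skew-symmetric matrices

$$A=U'U^{\mathsf T}-UU'^{\mathsf T},\qquad B=U^{\mathsf T}U'$$

then have zero derivative. Write $B^{\mathsf T}B=b^2\mathbb 1$. From $AU=U'+UB$ we obtain

$$\Lambda=(AU)^{\mathsf T}AU-3b^2\mathbb 1.\tag{B6}$$

Any two sequences $f,\tilde f$ satisfy $f_j\tilde f_{j+1}-f_{j+1}\tilde f_j=-\sin q\,\operatorname{Im}(\bar F_j\tilde F_j)$. Applied to Eq. (B1), this gives $N\Omega\to2\sin^2q\,A$. Step 2 gives $x_{j,j+1}\to c$ and $x_{j,j+2}\to2c^2-1$ uniformly, so the right side of Eq. (B2) tends to $8\pi\sin^2q$. Therefore $|\langle\mathsf I,A\rangle|\le4\pi$.

Write $A=\rho_1\mathsf I_1+\rho_2\mathsf I_2$, where $\rho_1\ge\rho_2\ge0$ and $\mathsf I_1,\mathsf I_2$ generate unit-speed rotations of orthogonal planes. Choosing $\mathsf I=\mathsf I_1+\mathsf I_2$ and using Eq. (B6),

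$$\rho_1+\rho_2\le2\pi,\qquad\Lambda\preceq(\rho_1^2-3b^2)\mathbb 1.$$

With the boundary conditions of Eq. (B5), $-d^2/dx^2$ has eigenvalues $(2\pi k+\vartheta)^2$, with two real eigenfunctions for each $k\in\mathbb Z$. At most four lie strictly below $4\pi^2$. If $\rho_1^2-3b^2<4\pi^2$, the min–max principle allows at most four nonpositive eigenvalues in Eq. (B5).

The only other case is $\rho_1=2\pi$ and $\rho_2=b=0$. Then $U(x)=e^{xA}U(0)$ has period one, so $e^{\mathrm i\vartheta}=1$, and $\Lambda$ is constant. Write $A=2\pi\,e_1\wedge e_2$. The relation $U^{\mathsf T}AU=2B=0$ makes $U^{\mathsf T}e_1$ and $U^{\mathsf T}e_2$ linearly dependent, so $\Lambda$ has rank at most one.

Equation (B5) now splits into two scalar periodic problems. One has a constant coefficient at most $4\pi^2$, and hence at most three nonpositive eigenvalues. The other has coefficient zero, and hence one. The total is again at most four, contradicting Step 4. ∎

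## Appendix C: Traps in Two and Three Dimensions

We use the $\mathbb Z_2$ winding of non-collinear magnets [18]. A related obstruction for synchronization appears in Ref. [19].

Regard the spins of the ladder as vectors in $\mathbb R^3$. Fix a small $E_*>0$, independent of $N$, and suppose $E\le E_*$. By Eq. (B3), each $x_{j,j+1}$ is close to $c$. Gram–Schmidt applied to $(s_j,s_{j+1})$, followed by a cross product, gives a frame $O_j\in SO(3)$.

Each $O_j^{-1}O_{j+1}$ is close to a rotation through $q<\pi$. Joining consecutive frames by their unique shortest geodesics therefore gives a loop that depends continuously on $s$. Its class in $\pi_1(SO(3))=\mathbb Z_2$ splits $\{E\le E_*\}$ into two disjoint compact sets.

The spiral with winding number $k$ has class $k\bmod2$. Two consecutive spirals whose pitches bracket $q$ have opposite classes, and both have $E=O(1/N)$. For large nondegenerate $N$, all global minimizers are isometric copies of one spiral, so they share a class. The minimum over the other class is attained at $E<E_*$. It is a local minimum and is not global, which proves Theorem 1(c). ∎

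This obstruction also affects the dynamics for $\hat\alpha\le\alpha_0$. Start sufficiently near the spiral of the wrong class, with $\zeta$ near zero. For large $N$, Eq. (A2) keeps $E$ and $\|\zeta\|^2$ of order $1/N$ for all time, so the class never changes. The scalar solver thus fails on an open set of initial conditions.

The same argument applies to a periodic triangular lattice of fixed width and large length $L$. Along a row, $s_{j-1}+s_j+s_{j+1}$ is an alternating sum of three triangle sums. At small total excess energy, the row therefore has a $\mathbb Z_2$ class, with $c=-1/2$. One extra turn along the length changes the class and costs energy $O(1/L)$. Such lattices have traps for $n=2,3$.

## Appendix D: Nondegeneracy of the Circulant Ground State

For $c=-1/4$, a tie requires adjacent pitches $q_1<q_2$ in $[0,\pi]$ with $1+2\cos q_1+2\cos q_2=0$. This is a vanishing sum of five roots of unity. Every such sum is a regular pentagon, or the union of an antipodal pair and an equilateral triangle [20].

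One of the roots is $1$, so $(q_1,q_2)$ is $(2\pi/5,4\pi/5)$, $(\pi/3,\pi)$ or $(\pi/2,2\pi/3)$. Since $q_2-q_1=2\pi/N$, a tie forces $N\le12$.
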